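\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tcolorbox,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Sharp limit theorems for empirical martingale projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smoothed empirical martingale projection distance (SE-MPD) of Blanchet, Wiesel, Zhang and Zhang measures how far a smoothed sample of pairs is from being a martingale, in the adapted Wasserstein distance of order $\gamma$. They found its limit law for polynomial smoothing kernels under a sufficient moment condition. We give a necessary and sufficient condition, for every $\gamma\ge1$, every dimension $d$ and a class of kernels containing theirs. For $\gamma\le2$ the limit theorem holds as soon as the limit is finite. For $\gamma>2$ one further tail condition is needed. We deduce the optimal number of moments and decide the endpoint; for $\gamma=1$ the threshold is $d+2$ instead of $2d+2$. For the Gaussian kernel we find the optimal moment exponent when $\gamma<2$ and the optimal sub-Gaussian constant when $\gamma\ge2$, and we show that finiteness of the limit is not sufficient when $1<\gamma\le2$. A wild bootstrap is consistent whenever the limit theorem holds.

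\medskip
\noindent\emph{MSC:} Primary 60F05; secondary 49Q22, 60G42, 62G10.

\noindent\emph{Keywords:} martingale projection, adapted Wasserstein distance, kernel smoothing.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\{(X_i,Y_i)\}_{1\le i\le n}$ be independent copies of an $\R^d\times\R^d$-valued pair with $\E[Y|X]=X$. Blanchet, Wiesel, Zhang and Zhang \cite{BWZZ} smooth the empirical measure of this sample with a kernel $f$ and compute its distance to the martingale laws in the adapted Wasserstein metric of order $\gamma\ge1$. They call the $\gamma$-th power of this distance the \emph{smoothed empirical martingale projection distance} (SE-MPD). Their main theorem says that $n^{\gamma/2}$ times the SE-MPD converges in distribution to an integral of a Gaussian field, and their test of the martingale property rests on it. We ask:
\begin{tcolorbox}
\begin{center}
For exactly which martingale laws is this limit theorem true?
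\end{center}
\end{tcolorbox}

A sufficient condition is given in \cite[Theorems 2 and 5]{BWZZ}. It concerns the kernel $f(x)\propto(1+|x|)^{-\rho}$ with $\rho>d+\gamma$, and it requires $(X,Y)\in L^m$, where either
\begin{equation}\label{eq:old}
m>2\big(\gamma+d+\rho(\gamma-1)\big),\qquad\text{or}\qquad m>2\Big(d+1+\rho-\frac{\rho-1}{\gamma}\Big)\ \text{ and }\ \rho>\gamma d+1.
\end{equation}
Other kernels are treated there only for $\gamma=1$, under smoothness assumptions and with more than $12d+4$ moments \cite[Proposition 5]{BWZZ}.

The first obstacle to a characterization is a random weight. The statistic is the $\gamma$-th power of an $L^\gamma$ norm of a sum of independent functions, weighted by $p_n^{1-\gamma}$, where $p_n$ is the kernel density estimate. The integral runs over the whole space, and in the tails $p_n$ is far from its mean. In \cite{BWZZ}, $p_n$ is bounded below by a multiple of $f$. However, each observation raises $p_n$ in the place where it makes the numerator large, and sharp results have to retain this effect.

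The second obstacle concerns necessity. Lower bounds are usually proved by symmetrizing with an independent copy of the sample, which here would change the weight. We split the sample at random instead, and use that the unnormalized weight decreases when observations are added.

With these tools we answer three questions.
\begin{itemize}
\item Does the limit theorem hold whenever its limit is finite?
\item How many moments does it need?
\item What changes for light-tailed kernels, such as the Gaussian one?
\end{itemize}
For a class of kernels containing those of \cite{BWZZ}, Theorem \ref{thm:main} shows that the answer to the first question is yes for $\gamma\le2$. For $\gamma>2$ the answer is no, and the theorem identifies the missing condition. Theorem \ref{thm:moments} gives the optimal moment exponent for all $\gamma$, $d$ and $\rho$. Theorems \ref{thm:general} and \ref{thm:gauss} address the third question.

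We now place these results in the literature. As far as we know, \eqref{eq:old} has not been improved since \cite{BWZZ}. Larsson, Park and Wiesel \cite{LPW} prove the rate $n^{-1/2}$ for the Gaussian-smoothed adapted Wasserstein distance between an empirical measure and its population law. They assume a quadratic exponential moment, and they deduce the same rate for a Gaussian-smoothed martingale projection distance. Wang \cite{Wang} obtains limit laws and bootstrap consistency for the former distance, under compact support or Gaussian-type tail conditions, and shows that tightness can fail for orders above two. These papers allow many periods and do not assume the martingale property, but they do not cover laws with polynomial tails.

If the weight were deterministic, our question would be answered by the central limit theorem in $L^\gamma$; see \cite{PZ} and \cite[Chapter 10]{LT}. That theorem also changes form at $\gamma=2$, and it is the model for Theorem \ref{thm:main}. Goldfeld and Kato \cite{GK} apply it to smoothed total variation and $\chi^2$ divergences. For $\gamma=1$ there is no weight, so in this case our criterion is essentially classical. For $\gamma=2$ and $|Y-X|=1$, the integral that governs the limit is one plus the $\chi^2$ mutual information studied in \cite{GGNP}. Block, Jia, Polyanskiy and Rakhlin \cite{BJPR} found the sharp sub-Gaussian condition for its finiteness under Gaussian smoothing. Our use of widely separated atoms in counterexamples follows \cite{GGNP,BJPR}.

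\subsection{Outline}
Section \ref{sec:main} states the results, and Section \ref{sec:future} lists what remains open. The proofs are in Appendix \ref{sec:proofs}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\jb{x}=1+|x|$, and $e_1$ for the first unit vector. For $k\in\Z^d$ let $Q_k=k+[0,1)^d$. We write $\E[U;A]=\E[U\one_A]$ and use $\Rightarrow$ for convergence in distribution. The constants $c,C>0$ may change from line to line and never depend on $n$, $x$ or $k$. The relation $a\asymp b$ means $cb\le a\le Cb$. The symbol $\pm$ in the definition of a random variable stands for an independent fair sign.

\section{Main contributions}\label{sec:main}

\subsection{The SE-MPD and its candidate limit}

Fix $\gamma\ge1$. Throughout, $(X,Y)\in L^\gamma$ is a martingale pair and $Z=Y-X$. The pairs $(X_i,Y_i)$ are independent copies of $(X,Y)$, with $Z_i=Y_i-X_i$ and empirical measure $\P_n$. A \emph{kernel} is a bounded Borel probability density $f$ on $\R^d$.

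Let $\xi$ have density $f$, and let $\P_n^{*\xi}$ be the convolution of $\P_n$ with the law of $(\xi,\xi)$. The SE-MPD $\mathrm{MPD}^{*\xi}(\P_n,\gamma)$ is the least cost of transporting $\P_n^{*\xi}$ to a martingale law by a bi-causal coupling, for the cost $|x-x'|^\gamma+|y-y'|^\gamma$. Put
\[
p_n(x)=\frac1n\sum_{i=1}^nf(x-X_i),\qquad G_{n,x}=\frac1{\sqrt n}\sum_{i=1}^nZ_if(x-X_i).
\]
The only fact we take from \cite{BWZZ} is the following consequence of their Theorem 1 and Lemma 5. If $\E|\xi|^\gamma<\infty$, then
\[
n^{\gamma/2}\,\mathrm{MPD}^{*\xi}(\P_n,\gamma)=2^{1-\gamma}\,T_n,\qquad\text{where}\quad T_n:=\int_{\R^d}\frac{|G_{n,x}|^\gamma}{p_n(x)^{\gamma-1}}\dd x.
\]
We therefore state all results for $T_n$. Here and below, an integrand is zero where the density in its denominator vanishes. Define
\[
p(x)=\E[f(x-X)],\qquad v(x)=\E\big[|Z|^2f(x-X)^2\big],\qquad J=\int_{\R^d}\frac{v(x)^{\gamma/2}}{p(x)^{\gamma-1}}\dd x\in[0,\infty].
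\]
If $v<\infty$ a.e., let $\{G_x\}$ be a jointly measurable centered Gaussian field with covariance
$\E[G_xG_y^\top]=\E[ZZ^\top f(x-X)f(y-X)]$, and put
\[
T=\int_{\R^d}\frac{|G_x|^\gamma}{p(x)^{\gamma-1}}\dd x .
\]
By Lemma \ref{lem:trunc} below, $T$ is a.s.\ finite if $J<\infty$ and a.s.\ infinite otherwise.

\begin{definition}
We say that \emph{the limit theorem holds} if $J<\infty$ and $T_n\Rightarrow T$.
\end{definition}

This is the conclusion of the main theorem of \cite{BWZZ}.

\subsection{Asymptotic distribution: an exact criterion}

\begin{assumption}\label{ass:kernel}
The kernel $f$ is strictly positive, and there is a constant $C_0$ such that:
\begin{enumerate}[(a)]
\item $f(x+y)\le C_0f(x)$ for all $x\in\R^d$ and $|y|\le1$;
\item some Borel function $g>0$ satisfies $f*g\le C_0f$ and $\int f^\gamma g^{1-\gamma}<\infty$.
\end{enumerate}
\end{assumption}

\begin{example}\label{ex:kernels}
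Every kernel $f\asymp\jb{x}^{-\rho}$ with $\rho>d$ satisfies Assumption \ref{ass:kernel} with $g=f$, because one of $|y|$ and $|x-y|$ is at least $|x|/2$. This covers the kernels of \cite{BWZZ} at every bandwidth, and the Student kernels. The kernel $f\propto\exp(-|x|^\alpha)$ with $0<\alpha\le1$ satisfies it with $g=f^{1+1/\gamma}$, because $f(x-y)\le f(x)\exp(|y|^\alpha)$.
\end{example}

For $\gamma>2$ we need a second quantity. Let
\[
W_n=\frac{n^{\gamma/2-1}|Z|^\gamma}{(1+np(X))^{\gamma-1}},\qquad \Lambda_n=n\,\E[W_n\wedge1].
\]
One may think of $W_n$ as the contribution of a single observation to $T_n$. The term $1$ in the denominator accounts for the effect of that observation on $p_n$. Our main result is as follows.

\begin{theorem}[Necessary and sufficient conditions]\label{thm:main}
Let $f$ satisfy Assumption \ref{ass:kernel}. Then
\begin{equation}\label{eq:Jsum}
J\asymp\sum_{k\in\Z^d}\frac{\E[|Z|^2;X\in Q_k]^{\gamma/2}}{p(k)^{\gamma-1}},
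\end{equation}
and the following statements hold.
\begin{enumerate}[(i)]
\item Let $1\le\gamma\le2$. The limit theorem holds if and only if $\{T_n\}$ is tight, and this happens if and only if $J<\infty$. In that case $\E T_n\le CJ$ for all $n$, and $\E T_n\to\E T$.
\item Let $\gamma>2$. The limit theorem holds if and only if $J<\infty$ and $\Lambda_n\to0$. The sequence $\{T_n\}$ is tight if and only if $J<\infty$ and $\sup_n\Lambda_n<\infty$.
\end{enumerate}
The constants depend only on $f$, $\gamma$ and $d$.
\end{theorem}

For $\gamma=2$ the criterion reads $\E[|Z|^2/p(X)]<\infty$. The next example shows that the conditions on $\Lambda_n$ cannot be dropped, even for a simple random walk step.

\begin{example}\label{ex:window}
Let $\gamma>2$ and $f\asymp\jb{x}^{-\rho}$ with $\rho>d+\gamma$. Put $\theta=2\rho(\gamma-1)/\gamma$, which exceeds $\rho$. Let $Z=\pm e_1$ and $\P(X=k)\propto\jb{k}^{-m-d}$ on $\Z^d$, where
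\[
\max\{\rho,\ \theta-d(1-2/\gamma)\}<m\le\theta .
\]
Since $m>\rho$, we have $p\asymp\jb{x}^{-\rho}$. The terms in \eqref{eq:Jsum} are of order $\jb{k}^{-(m+d-\theta)\gamma/2}$, so $J<\infty$. Moreover $W_n\wedge1\asymp1\wedge(\jb{X}^\theta/n)^{\gamma/2}$, which gives $\Lambda_n\asymp n^{1-m/\theta}$. Hence $\{T_n\}$ is not tight for $m<\theta$. For $m=\theta$ it is tight, but it does not converge in law to $T$.
\end{example}

\subsection{Optimal moment conditions}

Define
\[
m_\rho=2+\frac{2\rho(\gamma-1)+d(2-\gamma)_+}{\gamma},\qquad
m_\infty=\begin{cases}\dfrac{\gamma(d+2)}{2-\gamma}&\text{if }\gamma<2,\\[2mm] \infty&\text{if }\gamma\ge2.\end{cases}
\]

\begin{theorem}[The exact number of moments]\label{thm:moments}
Let $\gamma\le m<\infty$.
\begin{enumerate}[(i)]
\item Let $f\asymp\jb{x}^{-\rho}$ with $\rho>d+\gamma$. The limit theorem holds for every martingale pair in $L^m$ if and only if
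\[
m>\min\{m_\rho,m_\infty\}\quad\text{when }\gamma<2,\qquad\qquad m\ge m_\rho\quad\text{when }\gamma\ge2.
\]
\item Let $f$ be bounded below near the origin and decay faster than every power of $|x|$. The limit theorem holds for every martingale pair in $L^m$ if and only if $m>m_\infty$.
\end{enumerate}
Whenever the stated condition fails, there is a martingale pair in $L^m$ for which $T_n\to\infty$ in probability.
\end{theorem}

\begin{remark}
Both exponents in \eqref{eq:old} exceed $m_\rho$ by at least $d$. For $\gamma=1$ the threshold drops from $2d+2$ to $d+2$. For $\gamma=2$ it drops from at least $\rho+2d+3$ to $\rho+2$. For $1<\gamma<2$ the exponents in \eqref{eq:old} grow linearly in $\rho$, whereas the true threshold is bounded in $\rho$. Part (ii) includes the Gaussian kernel.
\end{remark}

\subsection{General and light-tailed kernels}

It is natural to hope that Theorem \ref{thm:main}(i) is valid for all kernels. Necessity is, but sufficiency is not.

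\begin{theorem}[General kernels]\label{thm:general}\leavevmode
\begin{enumerate}[(i)]
\item For every kernel and every $\gamma\ge1$, if $J=\infty$ then $T_n\to\infty$ in probability.
\item For every kernel, $J<\infty$ implies the limit theorem if $\gamma=1$. The same is true if $\gamma\le2$ and $\E[|Z|^2|X]$ is bounded above and away from zero.
\item Let $1<\gamma\le2$ and $f\propto\exp(-|x|^\alpha)$ with $\alpha>1$. There is a martingale pair in $L^2$ for which $J<\infty$ and $\{T_n\}$ is not tight.
\end{enumerate}
\end{theorem}

Together with Example \ref{ex:kernels}, this gives a dichotomy. For $1<\gamma\le2$ and $f\propto\exp(-|x|^\alpha)$, finiteness of $J$ characterizes the limit theorem if and only if $\alpha\le1$. In the counterexample, rare atoms on which $Z=0$ enlarge $p$ and so make $J$ finite, but they are often missing from the sample.

By Theorem \ref{thm:moments}(ii), no finite moment suffices for the Gaussian kernel when $\gamma\ge2$. The right scale is then sub-Gaussian.

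\begin{theorem}[The Gaussian kernel]\label{thm:gauss}
Let $\gamma\ge2$, let $f$ be the standard normal density, and put
\[
a_*=\frac{\gamma-1+\sqrt{\gamma(\gamma-2)}}2 .
\]
If $Z$ has moments of all orders and $\E e^{a|X|^2}<\infty$ for some $a>a_*$, then the limit theorem holds. For every $0<a<a_*$ there is a martingale pair with $|Z|=1$ and $\E e^{a|X|^2}<\infty$ for which $T_n\to\infty$ in probability.
\end{theorem}

At bandwidth $\sigma$ the threshold becomes $a_*/\sigma^2$, by scaling. For $\gamma=2$ we have $a_*=1/2$, the value found in \cite{BJPR} for the $\chi^2$ mutual information.

\subsection{Calibrating the martingale pair test}

The law of $T$ depends on the unknown distribution. It can be estimated by the wild bootstrap, a standard device for kernel-based tests \cite{HM}. Let $\varepsilon_1,\varepsilon_2,\dots$ be independent fair signs, independent of the data. Let $T_n^*$ be $T_n$ with each $Z_i$ replaced by $\varepsilon_iZ_i$.

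\begin{corollary}\label{cor:boot}
Let $f$ be any kernel and suppose that the limit theorem holds. Then the law of $T_n^*$ given the data converges weakly, in probability, to the law of $T$. If $\P(Z\ne0)>0$, the test that rejects when $T_n$ exceeds the conditional $(1-\alpha)$-quantile of $T_n^*$ has asymptotic level $\alpha$, for every $\alpha\in(0,1)$.
\end{corollary}

\section{Questions for future research}\label{sec:future}

For the kernels of \cite{BWZZ} and independent samples, the criterion above is complete. For light-tailed kernels and $\gamma>1$ we have sharp integrability thresholds, but no criterion that decides every individual law. Theorem \ref{thm:general}(iii) suggests that such a criterion must account for the chance that a sample misses a given set. We also leave open the endpoint $a=a_*$ in Theorem \ref{thm:gauss}, and the limit points of $T_n$ when $\Lambda_n$ is bounded but does not tend to zero. Finally, our proofs use independence, and we do not know the optimal conditions in the mixing setting of \cite[Theorem 4]{BWZZ}.

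\appendix
\section{Technical development and proofs}\label{sec:proofs}

We abbreviate $f_i=f(x-X_i)$ and denote the integrands of $T_n$ and $T$ by $h_n(x)$ and $h(x)$. By Jensen's inequality,
\begin{equation}\label{eq:crude}
h_n(x)=n^{\gamma/2-1}\Big|\sum_iZ_if_i\Big|^\gamma\Big(\sum_if_i\Big)^{1-\gamma}\le n^{\gamma/2-1}\sum_i|Z_i|^\gamma f_i .
\end{equation}
In particular $T_n<\infty$. We use the inequalities of Chernoff, Hoeffding, Khintchine, Marcinkiewicz--Zygmund, Paley--Zygmund and Rosenthal in their standard forms, coordinatewise where necessary.

\subsection{General kernels revisited}

In this subsection $f$ is an arbitrary kernel. For $K\ge0$ put $\phi_K(x,t)=(t\wedge K)\one_{\{|x|\le K\}}$ and $\psi_K(x,t)=t-\phi_K(x,t)$, and define
\[
T_n^K=\int\phi_K(x,h_n(x))\dd x,\qquad T^K=\int\phi_K(x,h(x))\dd x,\qquad R_n^K=T_n-T_n^K .
\]
Note that $R_n^0=T_n$ and that $R_n^K$ decreases in $K$. Passing from finite-dimensional limits to integrals by truncation is a standard method; compare \cite{CK}.

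\begin{lemma}\label{lem:trunc}
Suppose that $v<\infty$ a.e.
\begin{enumerate}[(a)]
\item We have $\E T\asymp J$. If $J>0$, then $\P(T\le M)\le C(M/J)^{1/\gamma}$ for all $M\ge0$. In particular, $T=\infty$ a.s.\ if $J=\infty$.
\item For every $K$ we have $T_n^K\Rightarrow T^K$.
\item If $J<\infty$, then $T_n\Rightarrow T$ if and only if
\begin{equation}\label{eq:negl}
\lim_{K\to\infty}\limsup_{n\to\infty}\P(R_n^K>\eta)=0\qquad\text{for all }\eta>0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $G_x$ is centered Gaussian, $\E|G_x|^\gamma\asymp v(x)^{\gamma/2}$, and so $\E T\asymp J$. Some coordinate of $G_x$ has variance at least $v(x)/d$. Hence $\P(|G_x|\le\epsilon\sqrt{v(x)})\le\epsilon\sqrt d$ whenever $v(x)>0$. Suppose that $\beta:=\P(T\le M)>0$ and take $\epsilon=\beta/(2\sqrt d)$. Fubini's theorem gives $M\beta\ge\E[T;T\le M]\ge(\beta/2)\epsilon^\gamma J$, which is the claim.

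(b) For a.e.\ $(x_1,\dots,x_r)$, the central limit theorem and the law of large numbers give
$(h_n(x_l))_{l\le r}\Rightarrow(h(x_l))_{l\le r}$. (Where $p(x)=0$, both $h_n(x)$ and $h(x)$ vanish a.s.) By Fubini's theorem and bounded convergence, $\E(T_n^K)^r\to\E(T^K)^r$ for all $r\in\N$. These variables are uniformly bounded, so they converge in law.

(c) Since $T^K\uparrow T<\infty$, sufficiency follows from (b) and \cite[Theorem 3.2]{Bil}. Conversely, let $T_n\Rightarrow T$. Then
\[
e^{-M}(1-e^{-\eta})\,\P(R_n^K>\eta,\ T_n\le M)\le\E\big[e^{-T_n^K}-e^{-T_n}\big]\longrightarrow\E\big[e^{-T^K}-e^{-T}\big].
\]
The right-hand side tends to zero as $K\to\infty$. Now let $M\to\infty$ and use tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
If $v<\infty$ a.e., Lemma \ref{lem:trunc} gives $\limsup_n\P(T_n\le M)\le\P(T^K\le M)$, and this decreases to $\P(T\le M)=0$ as $K\to\infty$.

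Otherwise $v=\infty$ on a set $A$ of measure $|A|\in(0,\infty)$. Fix $x\in A$. Some coordinate $\zeta$ of $Zf(x-X)$ has infinite variance. Let $\chi$ be its characteristic function and $\zeta'$ an independent copy. For $t\ne0$, Fatou's lemma gives
\[
n\big(1-|\chi(t/\sqrt n)|^2\big)=n\,\E\big[1-\cos\big(t(\zeta-\zeta')/\sqrt n\big)\big]\to\infty ,
\]
so $|\chi(t/\sqrt n)|^n\to0$. Esseen's inequality \cite[Chapter 1]{Pet} states that every real random variable $V$ satisfies $\P(|V|\le M)\le CM\int_{|t|\le1/M}|\E e^{itV}|\dd t$. Hence $|G_{n,x}|\to\infty$ in probability. As $p_n$ is bounded, $h_n(x)\to\infty$ in probability. Thus $T_n\ge\int_A(h_n\wedge K)\dd x\to K|A|$ in probability, for every $K$.
\end{proof}

All our sufficient conditions are verified through the next lemma.

\begin{lemma}\label{lem:dom}
Suppose that there are events $\Omega_n$ with $\P(\Omega_n)\to1$ and nonnegative functions $H,\Delta_n$ such that
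\[
\E[h_n(x);\Omega_n]\le H(x)+\Delta_n(x),\qquad\int H<\infty,\qquad\int\Delta_n\to0 .
\]
Then the limit theorem holds. If $\E h_n\le H$ for all $n$, then also $\E T_n\to\E T$.
\end{lemma}

\begin{proof}
By Markov's inequality $\{T_n\}$ is tight, so $J<\infty$ by Theorem \ref{thm:general}(i). In particular $v<\infty$ a.e. Fix $x$ with $v(x)<\infty$ and $p(x)>0$. We claim that $\{h_n(x)\}$ is uniformly integrable.

On $\{p_n(x)\ge p(x)/2\}$ we have $h_n(x)\le2^{\gamma-1}p(x)^{1-\gamma}|G_{n,x}|^\gamma$. The $\gamma$-th powers of normalized sums of centered i.i.d.\ variables in $L^{\gamma\vee2}$ are uniformly integrable \cite[Section 7.5]{Gut}, and $Zf(x-X)\in L^{\gamma\vee2}$. On the complementary event, \eqref{eq:crude} and Hoeffding's inequality give
\[
\E[h_n(x);p_n(x)<p(x)/2]\le n^{\gamma/2}\|f\|_\infty\,\E|Z|^\gamma\ \P\Big(\sum_{i=2}^nf_i<np(x)/2\Big)\to0 .
\]
This proves the claim. It follows that $\E\psi_K(x,h_n(x))\to\E\psi_K(x,h(x))$ for a.e.\ $x$. By dominated convergence,
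\[
\limsup_n\E[R_n^K;\Omega_n]\le\limsup_n\int\min\{H(x),\E\psi_K(x,h_n(x))\}\dd x\le\E[T-T^K].
\]
Since $\E T<\infty$, we obtain \eqref{eq:negl}. The last assertion follows from $\E h_n(x)\to\E h(x)$ and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
By Lemma \ref{lem:dom} it suffices to show that $\E h_n\le Cv^{\gamma/2}p^{1-\gamma}$. For $\gamma=1$ this is the Cauchy--Schwarz inequality. In the other case put $V_n=n^{-1}\sum_if_i^2$, so that $\E V_n\le Cv$. Conditioning on $X_1,\dots,X_n$ gives $\E h_n\le C\,\E[V_n^{\gamma/2}p_n^{1-\gamma}]$. By Jensen's inequality, the event $\{p_n\ge p/2\}$ contributes at most $Cv^{\gamma/2}p^{1-\gamma}$. On its complement, $V_n\le np_n^2$ yields $V_n^{\gamma/2}p_n^{1-\gamma}\le n^{\gamma/2}p$. By Chebyshev's inequality, the complement has probability at most
\[
1\wedge\frac{Cv}{np^2}\le\Big(\frac{Cv}{np^2}\Big)^{\gamma/2}.
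\]
Multiplying the last two bounds completes the proof.
\end{proof}

We mark with a star the quantities built from $\varepsilon_iZ_i$ in place of $Z_i$.

\begin{lemma}\label{lem:signs}
If $\{T_n\}$ is tight, then so is $\{T_n^*\}$. If \eqref{eq:negl} holds, then it also holds for $R_n^{*K}$.
\end{lemma}

\begin{proof}
Let $I=\{i\le n:\varepsilon_i=1\}$. Write $h_I$ and $R_I^K$ for the quantities built from the subsample indexed by $I$. The sum $\sum_i\varepsilon_iZ_if_i$ is the difference of the sums of $Z_if_i$ over $I$ and over $I^c$, and $\sum_if_i$ dominates the sum of $f_i$ over either set. Suppose that $n/3\le|I|\le2n/3$. The equality in \eqref{eq:crude} then gives $h_n^*\le C_1(h_I+h_{I^c})$ with $C_1=C_1(\gamma)\ge1$. Directly from the definition,
\[
\psi_{2C_1K}\big(x,C_1(s+t)\big)\le C_1\big(\psi_K(x,s)+\psi_K(x,t)\big)\qquad\text{for }s,t\ge0 .
\]
Thus $R_n^{*\,2C_1K}\le C_1(R_I^K+R_{I^c}^K)$. Given $I$, the variable $R_I^K$ has the law of $R_{|I|}^K$, and likewise for $I^c$. With Hoeffding's inequality for $|I|$, we get
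\[
\P\big(R_n^{*\,2C_1K}>2C_1\eta\big)\le2\max_{n/3\le l\le n}\P(R_l^K>\eta)+2e^{-n/18}.
\]
Both assertions follow, the first by taking $K=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boot}]
Fix $x_1,\dots,x_r$ at which $v$ is finite. By Lindeberg's theorem and the strong law, for almost every data sequence the conditional law of $(h_n^*(x_l))_{l\le r}$ converges to the law of $(h(x_l))_{l\le r}$. As in Lemma \ref{lem:trunc}(b), the conditional law of $T_n^{*K}$ converges a.s.\ to the law of $T^K$. By Lemmas \ref{lem:trunc}(c) and \ref{lem:signs}, the remainders $R_n^{*K}$ satisfy \eqref{eq:negl}. This proves the first assertion.

If $\P(Z\neq0)>0$, then $J>0$, so $\P(T=0)=0$ by Lemma \ref{lem:trunc}(a). The variable $T^{1/\gamma}$ is the norm of a centered Gaussian vector in a separable Banach space. Its distribution function is therefore positive and log-concave on $(0,\infty)$ \cite{Bog}, and hence continuous. Convergence of the level follows as in \cite[Lemma 23.3]{vdV}.
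\end{proof}

\subsection{The exact criterion revisited}

Throughout this subsection Assumption \ref{ass:kernel} is in force, and constants depend only on $f,\gamma,d$. By part (a) of the assumption, a bounded shift of the argument changes $f$, $p$ and $p_n$ by at most a constant factor. We use this repeatedly. Let $j_k$ be the $k$-th term of \eqref{eq:Jsum}, and let $W_{n,i}$ be $W_n$ evaluated at $(X_i,Z_i)$. The theorem follows from three lemmas, which we prove afterwards.

\begin{lemma}\label{lem:holder}
There is an integrable function $w\ge0$ with the following property. If $q=f*\nu$ for a finite measure $\nu\neq0$, and $a_k\ge0$, then
\[
\Big(\sum_ka_kf(x-k)\Big)^\gamma q(x)^{1-\gamma}\le C\sum_ka_k^\gamma\,q(k)^{1-\gamma}\,w(x-k).
\]
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $\sum_kj_k<\infty$. If $\gamma\le2$, then $\E h_n(x)\le C\sum_kj_kw(x-k)$. If $\gamma>2$ and $L\ge1$, then
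\[
\E\Big[h_n(x);\max_{i\le n}W_{n,i}\le L\Big]\le C\sum_k\big((1+\Lambda_n^{\gamma/2})j_k+\lambda_k\big)w(x-k),
\]
where $\lambda_k=n\,\E[W_n;W_n\le L,X\in Q_k]$. These numbers satisfy $\sum_k\lambda_k\le L\Lambda_n$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $\gamma>2$ and $\Lambda_n^K=n\,\E[W_n\wedge1;|X|>K+1]$. For all $n$ and $K\ge0$,
\[
\P\big(R_n^{*K}\ge c\Lambda_n^K\big)\ge c\,\frac{\Lambda_n^K}{1+\Lambda_n^K}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\tau_k=\E[|Z|^2;X\in Q_k]$. For $x\in Q_k$ we have $v(x)\ge c\tau_k$ and $p(x)\le Cp(k)$, so $J\ge c\sum_kj_k$. Conversely, $\sqrt{v(x)}\le C\sum_k\sqrt{\tau_k}f(x-k)$, so Lemma \ref{lem:holder} with $q=p$ gives $J\le C\sum_kj_k$. This proves \eqref{eq:Jsum}.

By Theorem \ref{thm:general}(i), tightness implies $J<\infty$. We may therefore assume that $J<\infty$. Part (i) now follows from Lemmas \ref{lem:upper} and \ref{lem:dom}. Let $\gamma>2$.

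\emph{Sufficiency.} Suppose that $\Lambda_n\to0$. Then $\P(\max_iW_{n,i}>1)\le\Lambda_n\to0$. Lemma \ref{lem:upper} with $L=1$ and Lemma \ref{lem:dom} give the limit theorem.

Suppose only that $\sup_n\Lambda_n<\infty$. For $l\in\N$ we have $W_{ln}\ge l^{-\gamma/2}W_n$, and hence
\[
\P\Big(\max_{i\le n}W_{n,i}>l^{\gamma/2}\Big)\le n\,\P(W_{ln}>1)\le\Lambda_{ln}/l .
\]
This is small, uniformly in $n$, when $l$ is large. By Lemma \ref{lem:upper} with $L=l^{\gamma/2}$, the expectation of $T_n$ on the complementary event is bounded in $n$. So $\{T_n\}$ is tight.

\emph{Necessity.} Since $p$ is bounded below on compact sets, for each $K$ we have
\[
0\le\Lambda_n-\Lambda_n^K\le n^{1-\gamma/2}\,\E\big[|Z|^\gamma p(X)^{1-\gamma};|X|\le K+1\big]\to0 .
\]
If $\Lambda_n$ is unbounded, Lemma \ref{lem:lower} with $K=0$ shows that $\{T_n^*\}$ is not tight. By Lemma \ref{lem:signs}, neither is $\{T_n\}$. If $\limsup_n\Lambda_n>\lambda>0$, then Lemma \ref{lem:lower} gives
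\[
\limsup_n\P(R_n^{*K}\ge c\lambda)\ge c\lambda/(1+\lambda)\qquad\text{for every }K.
\]
By Lemma \ref{lem:signs}, condition \eqref{eq:negl} fails. By Lemma \ref{lem:trunc}(c), so does the limit theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
Put $g_0(x)=\int_{Q_0}g(x-u)\dd u$ and $w=f^\gamma g_0^{1-\gamma}$. Jensen's inequality gives $g_0(x)^{1-\gamma}\le\int_{Q_0}g(x-u)^{1-\gamma}\dd u$, so $\int w\le C\int f^\gamma g^{1-\gamma}<\infty$. Moreover,
\[
\sum_kq(k)g_0(x-k)\le C\,(q*g)(x)\le Cq(x).
\]
It remains to apply H\"older's inequality:
\[
\Big(\sum_ka_kf(x-k)\Big)^\gamma\le\Big(\sum_kq(k)g_0(x-k)\Big)^{\gamma-1}\sum_ka_k^\gamma q(k)^{1-\gamma}w(x-k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
\emph{Step 1: reduction to cubes.} Define $\kappa_i\in\Z^d$ by $X_i\in Q_{\kappa_i}$, and let $\mathcal K=\sigma(\kappa_1,\dots,\kappa_n)$. Put
\[
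N_k=\#\{i\le n:\kappa_i=k\},\qquad S_k=\sum_{i\le n}f(k-\kappa_i),\qquad A_k=\sum_{i:\kappa_i=k}Z_i\,\frac{f(x-X_i)}{f(x-k)} .
\]
Then $S_k\asymp np_n(k)$ and $\sum_iZ_if_i=\sum_kA_kf(x-k)$. Lemma \ref{lem:holder} with $q=np_n$ gives
\begin{equation}\label{eq:cubes}
h_n(x)\le Cn^{\gamma/2-1}\sum_k|A_k|^\gamma S_k^{1-\gamma}w(x-k).
\end{equation}
Both $N_k$ and $S_k$ are $\mathcal K$-measurable. Given $\mathcal K$, the variable $A_k$ is a sum of $N_k$ i.i.d.\ terms of norm at most $C|Z_i|$. These terms are centered, because $\E[Z|X]=0$. Let $\delta_k=\P(X\in Q_k)$; we discard the cubes with $\delta_k=0$. Put $\sigma_k^2=\E[|Z|^2|X\in Q_k]$, and note that
\begin{equation}\label{eq:jk}
n^{\gamma/2-1}(n\delta_k\sigma_k^2)^{\gamma/2}(1+np(k))^{1-\gamma}\le j_k .
\end{equation}

\emph{Step 2: the denominator.} We claim that for every $r>0$,
\begin{equation}\label{eq:count}
\E\big[N_k^rS_k^{1-\gamma}\big]\le C_r\,n\delta_k(1+n\delta_k)^{r-1}(1+np(k))^{1-\gamma}.
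\end{equation}
If $B$ is a sum of independent $[0,1]$-valued variables, the Chernoff bounds give
\begin{equation}\label{eq:chernoff}
\E(1+B)^t\le C_t(1+\E B)^t\qquad\text{for every }t\in\R .
\end{equation}
By exchangeability, the left-hand side of \eqref{eq:count} equals $n\delta_k\,\E[N_k^{r-1}S_k^{1-\gamma}\,|\,\kappa_1=k]$. Given $\kappa_1=k$, we have $N_k=1+B$ and $S_k=f(0)+\|f\|_\infty B'$. Here $B$ and $B'$ are sums of the type just described, with $\E B=(n-1)\delta_k$ and $\E B'\asymp(n-1)p(k)$. The Cauchy--Schwarz inequality and \eqref{eq:chernoff} prove \eqref{eq:count}.

\emph{Step 3: the case $\gamma\le2$.} Jensen's inequality gives $\E[|A_k|^\gamma|\mathcal K]\le C(N_k\sigma_k^2)^{\gamma/2}$. Apply \eqref{eq:count} with $r=\gamma/2$, noting that $n\delta_k(1+n\delta_k)^{r-1}\le(n\delta_k)^r$ for $r\le1$. Then \eqref{eq:jk} and \eqref{eq:cubes} give the assertion.

\emph{Step 4: the case $\gamma>2$.} Let $\bar A_k$ be $A_k$ with $Z_i$ replaced by $Z_i\one_{\{W_{n,i}\le L\}}$. On the event in the statement, $A_k=\bar A_k$ for all $k$. It thus suffices to prove that
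\begin{equation}\label{eq:goal}
n^{\gamma/2-1}\,\E\big[|\bar A_k|^\gamma S_k^{1-\gamma}\big]\le C\big((1+\Lambda_n^{\gamma/2})j_k+\lambda_k\big).
\end{equation}
Put $\mu_k=\E[|Z|^\gamma\one_{\{W_n\le L\}}|X\in Q_k]$, so that
\[
\lambda_k\asymp n^{\gamma/2-1}\,n\delta_k\mu_k\,(1+np(k))^{1-\gamma}.
\]
If $n\delta_k\le1$, we use the bound $\E[|\bar A_k|^\gamma|\mathcal K]\le CN_k^\gamma\mu_k$. By \eqref{eq:count}, the left-hand side of \eqref{eq:goal} is at most $C\lambda_k$.

Let $n\delta_k>1$, and put $\pi_k=\P(W_n>L|X\in Q_k)$. The terms of $A_k$ are conditionally centered. By the Cauchy--Schwarz inequality, each term of $\bar A_k$ therefore has a conditional mean of norm at most $C\sigma_k\sqrt{\pi_k}$. Rosenthal's inequality gives
\[
\E[|\bar A_k|^\gamma|\mathcal K]\le C\big((N_k\sigma_k^2)^{\gamma/2}+N_k\mu_k+N_k^\gamma\sigma_k^\gamma\pi_k^{\gamma/2}\big).
\]
By \eqref{eq:count} and \eqref{eq:jk}, the three terms contribute at most $Cj_k$, $C\lambda_k$ and $Cj_k(n\delta_k\pi_k)^{\gamma/2}$. Finally, $n\delta_k\pi_k\le n\P(W_n>1)\le\Lambda_n$. This proves \eqref{eq:goal}.
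\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
We have $R_n^{*K}\ge V:=\int_{|x|>K}h_n^*(x)\dd x$. Put
\[
\Gamma=n^{\gamma/2-1}\int_{|x|>K}\Big(\sum_i|Z_i|^2f_i^2\Big)^{\gamma/2}\Big(\sum_if_i\Big)^{1-\gamma}\dd x ,
\]
which is finite by the argument for \eqref{eq:crude}. Let $\E_\varepsilon$ and $\P_\varepsilon$ refer to the signs alone. Since $\gamma\ge2$, Jensen's inequality gives $\E_\varepsilon V\ge\Gamma$. The inequalities of Minkowski and Khintchine give $\E_\varepsilon V^2\le C\Gamma^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{eq:pz1}
\P_\varepsilon(V\ge\Gamma/2)\ge c .
\end{equation}
Next use $(\sum_ia_i^2)^{\gamma/2}\ge\sum_i|a_i|^\gamma$, and integrate the $i$-th term only over $|x-X_i|\le1$. This gives
\[
\Gamma\ge c\,n^{\gamma/2-1}\sum_{i:|X_i|>K+1}|Z_i|^\gamma\,(np_n(X_i))^{1-\gamma}.
\]
Let $E_i=\{np_n(X_i)\le2(f(0)+np(X_i))\}$. By Markov's inequality, $\P(E_i|X_i,Z_i)\ge1/2$. We have $\Gamma\ge cU$, where
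\[
U=\sum_i(W_{n,i}\wedge1)\one_{\{|X_i|>K+1\}}\one_{E_i}.
\]
Write $\Lambda=\Lambda_n^K$. Then $\E U\ge\Lambda/2$. Dropping the factors $\one_{E_i}$ and using independence, we get $\E U^2\le\Lambda+\Lambda^2$. The Paley--Zygmund inequality yields $\P(U\ge\Lambda/4)\ge\Lambda/(16(1+\Lambda))$. Combine this with \eqref{eq:pz1}.
\end{proof}

\subsection{Moment conditions revisited}

We start with an estimate for arbitrary kernels that uses part of the denominator to absorb the numerator. Let
\[
s(X)=\E\big[|Z|^{\gamma\vee2}\,\big|\,X\big]^{1/(\gamma\vee2)}.
\]

\begin{lemma}\label{lem:interp}
Let $0<y\le\gamma$, $r=\gamma/y$ and $\lambda=(y+\gamma-2)/2$, and assume that $\lambda\ge0$. Then
\[
\E[h_n(x)|X_1,\dots,X_n]\le C\Big(\frac1n\sum_is(X_i)^{2r}f_i^{r+1}\Big)^{y/2}p_n(x)^{-\lambda}.
\]
\end{lemma}

\begin{proof}
The conditional expectation of $|G_{n,x}|^\gamma$ is at most $C(n^{-1}\sum_is(X_i)^2f_i^2)^{\gamma/2}$. This is Jensen's inequality if $\gamma\le2$, and it follows from the inequalities of Marcinkiewicz--Zygmund and Minkowski if $\gamma>2$. H\"older's inequality with weights $f_i/n$ gives
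\[
\frac1n\sum_is(X_i)^2f_i^2\le\Big(\frac1n\sum_is(X_i)^{2r}f_i^{r+1}\Big)^{1/r}p_n(x)^{1-1/r}.
\]
The resulting power of $p_n(x)$ in $h_n(x)$ is $(\gamma-y)/2+1-\gamma=-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By H\"older's inequality, every $U\ge0$ satisfies
\begin{equation}\label{eq:sum}
\sum_k\E[U;X\in Q_k]^\beta\le C\,\E\big[U\jb{X}^t\big]^\beta\qquad\text{if }0<\beta<1\text{ and }t>d(1-\beta)/\beta .
\end{equation}

\emph{Step 1: $m>m_\infty$ suffices.} Here $\gamma<2$, and we only use that $f\le C\jb{x}^{-\rho}$ for some $\rho>d$. Take $y=2-\gamma$ in Lemma \ref{lem:interp}. Then $\lambda=0$ and $(r+1)y/2=1$. By Jensen's inequality and subadditivity of $t\mapsto t^{y/2}$,
\[
\E h_n(x)\le C\,\E\big[|Z|^{2r}f(x-X)^{r+1}\big]^{y/2}\le C\sum_k\E\big[|Z|^{2r};X\in Q_k\big]^{y/2}\jb{x-k}^{-\rho}.
\]
By \eqref{eq:sum} with $\beta=y/2$, this function is integrable if $\E[|Z|^{2r}\jb{X}^t]<\infty$ for some $t>dr$. That is the case when $m>(d+2)r=m_\infty$. Lemma \ref{lem:dom} applies.

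\emph{Step 2: sufficiency of the conditions involving $m_\rho$.} Let $f\asymp\jb{x}^{-\rho}$, so that $p\ge c\jb{x}^{-\rho}$. Put $\theta=2\rho(\gamma-1)/\gamma$ and $U=|Z|^2\jb{X}^\theta$. Then $j_k\le C\,\E[U;X\in Q_k]^{\gamma/2}$.

If $\gamma<2$ and $m>m_\rho=2+\theta+d(2-\gamma)/\gamma$, then $J<\infty$ by \eqref{eq:sum} with $\beta=\gamma/2$. If $\gamma\ge2$ and $m\ge m_\rho=2+\theta$, then $\E U<\infty$ and $J\le C(\E U)^{\gamma/2}<\infty$. If moreover $\gamma>2$, then
\[
\Lambda_n\le C\,\E\big[n\wedge n(U/n)^{\gamma/2}\big]\to0
\]
by dominated convergence, since the integrand is at most $U$. In each case Theorem \ref{thm:main} applies.

In the remaining steps we construct pairs with $J=\infty$, which is enough by Theorem \ref{thm:general}(i). We only use that $f$ is bounded below near $0$ and that $f\le C\jb{x}^{-\rho}$ with $\rho>d$. It does no harm to increase $m$.

\emph{Step 3: sharpness for $\gamma<2$.} Let $m=\min\{m_\rho,m_\infty\}$. In case (ii), first choose $\rho$ so large that $m=m_\infty$. Let
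\[
\P(X=k)\propto\jb{k}^{-m-d}\log^{-2/\gamma}(2+|k|)\quad(k\in\Z^d),\qquad Z=\pm\jb{X}e_1 .
\]
Since $2/\gamma>1$, the pair is in $L^m$. Splitting according to whether $|X|<|x|/2$, we find $p(x)\le C\jb{x}^{-\min\{\rho,m+d\}}$. On a ball of fixed small radius around $k$ we have $v\ge c\,\P(X=k)\jb{k}^2$. Hence
\[
J\ge c\sum_k\frac{\jb{k}^{b}}{\log(2+|k|)},\qquad b=\frac\gamma2(2-m-d)+(\gamma-1)\min\{\rho,m+d\}.
\]
The exponent $b$ is the minimum of two decreasing affine functions of $m$. They take the value $-d$ at $m_\rho$ and at $m_\infty$, respectively. So $b\ge-d$ and $J=\infty$.

\emph{Step 4: sharpness for $\gamma\ge2$.} Since $m_\rho\ge\rho+2$, we may assume in case (i) that $\rho\le m<m_\rho$. In case (ii) we achieve this by taking $\rho=m>d$. Let
\[
\P(X=2^je_1)\propto j^{-2}2^{-jm}\quad(j\ge1),\qquad Z=\pm X .
\]
The pair is in $L^m$, and $p(x)\le C\jb{x}^{-\rho}+C\,\P(|X|\ge|x|/2)\le C\jb{x}^{-\rho}$. Integrating over small balls around the atoms gives
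\[
J\ge c\sum_j\big(j^{-2}2^{j(2-m)}\big)^{\gamma/2}2^{j\rho(\gamma-1)}=c\sum_jj^{-\gamma}\,2^{j(m_\rho-m)\gamma/2}=\infty.\qedhere
\]
\end{proof}

\subsection{Light-tailed kernels revisited}

In this subsection $\ell_j=j!$, the symbol $o(1)$ refers to $j\to\infty$, and $j_0$ is a sufficiently large integer.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $a>a_*$. In the notation of Lemma \ref{lem:interp}, put $\beta=(r+1)/2=(1+\lambda)/y$. Then
\[
\lambda\beta=\frac14\Big(y+2\gamma-2+\frac{\gamma(\gamma-2)}y\Big),
\]
and the infimum of this expression over $y\in(0,\gamma]$ is $a_*$. Fix $y$ and $b$ with $\lambda\beta<b<a$. By H\"older's inequality, $M:=\E[s(X)^{2r}e^{b|X|^2}]<\infty$. Choose $R$ with $\P(|X|\le R)>1/2$. Let $\Omega_n$ be the event that at least half of $X_1,\dots,X_n$ satisfy $|X_i|\le R$ and that
\[
\frac1n\sum_is(X_i)^{2r}e^{b|X_i|^2}\le M+1 .
\]
By the law of large numbers, $\P(\Omega_n)\to1$. On $\Omega_n$ we have $p_n(x)\ge c\exp(-(|x|+R)^2/2)$. Since $\beta|x-u|^2+b|u|^2\ge\beta b|x|^2/(\beta+b)$ for all $u$, Lemma \ref{lem:interp} gives
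\[
\E[h_n(x);\Omega_n]\le C\exp\Big(-\frac{(1+\lambda)b}{2(\beta+b)}|x|^2+\frac\lambda2(|x|+R)^2\Big).
\]
This is integrable because $b>\lambda\beta$. The limit theorem follows from Lemma \ref{lem:dom}.

Now let $a<a_*$. Choose $b\in(a,a_*)$, with $b>1/2$ if $\gamma>2$. Let $Z=\pm e_1$. Let $X$ have mass $\delta_j=\exp(-b\ell_j^2)$ at $\ell_je_1$ for $j\ge j_0$, and the remaining mass at $0$. Then $\E e^{a|X|^2}<\infty$. By Theorem \ref{thm:general}(i) it suffices to show that $J=\infty$.

If $\gamma=2$, then $b<1/2$. On the unit ball around $\ell_je_1$ we have $v\ge c\delta_j$ and $p\le\exp(-(1/2+o(1))\ell_j^2)+C\delta_j\le C\delta_j$. Each ball thus contributes at least $c$ to $J$.

If $\gamma>2$, put $t=b+1/2$, so that $b+(t-1)^2/2=t^2/2$. On the unit ball around $t\ell_je_1$,
\[
p\le\exp\big(-(t^2/2+o(1))\ell_j^2\big),\qquad v\ge\exp\big((b-t^2+o(1))\ell_j^2\big).
\]
The integrand of $J$ is therefore at least $\exp((\gamma b-t^2+o(1))\ell_j^2/2)$ on this ball. The concave function $b\mapsto\gamma b-(b+1/2)^2$ is positive at $1/2$ and vanishes at $a_*$. Hence $\gamma b>t^2$ and $J=\infty$.
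\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(iii)]
\emph{Step 1: the construction.} Consider
\[
\Phi(u)=(\gamma-1)|u|^\alpha-\gamma|u-e_1|^\alpha,\qquad u\in\R^d .
\]
On each sphere around the origin, $\Phi$ is maximal only in the direction $e_1$. Differentiating along this ray shows that $\Phi$ has the unique maximizer $te_1$, where $t>1$ solves $(t/(t-1))^{\alpha-1}=\gamma/(\gamma-1)$. Put $b=(t-1)^\alpha$ and $a=t^\alpha-b>0$. Then
\[
\max\Phi=(\gamma-1)a-b\ge\Phi(e_1)>0 .
\]
Define
\[
\Psi(u)=(\gamma-1)\min\{|u|^\alpha,\ a+|u-te_1|^\alpha\}-\gamma|u-e_1|^\alpha .
\]
We have $\Psi\le\Phi\le C-|u|^\alpha/2$, and $\Psi(te_1)<\Phi(te_1)$ because $a<t^\alpha$. Hence $\max\Psi<\max\Phi$. Fix $\omega>0$ with $\max\Psi<\omega<\max\Phi$, and define $\delta_j,z_j>0$ by
\[
\delta_j=\exp(-a\ell_j^\alpha),\qquad(\delta_jz_j^2)^{\gamma/2}=\exp(-\omega\ell_j^\alpha).
\]
For $j\ge j_0$, let $X$ have mass $\delta_j$ at each of the two points $\ell_je_1$ and $t\ell_je_1$. Put the remaining mass, which is at least $1/2$, at $0$. Let $Z=\pm z_je_1$ on $\{X=\ell_je_1\}$, and $Z=0$ on all other atoms. This is a martingale pair in $L^2$.

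\emph{Step 2: $J$ is finite.} Since $\gamma\le2$,
\[
v(x)^{\gamma/2}\le\sum_je^{-\omega\ell_j^\alpha}f(x-\ell_je_1)^\gamma .
\]
In the $j$-th term we use $p(x)\ge\max\{f(x)/2,\ \delta_jf(x-t\ell_je_1)\}$ and substitute $x=\ell_ju$. As $\int e^\Psi<\infty$, this gives
\[
J\le C\sum_j\ell_j^d\,e^{-\omega\ell_j^\alpha}\int e^{\ell_j^\alpha\Psi(u)}\dd u\le C\sum_j\ell_j^d\,e^{-(\omega-\max\Psi)\ell_j^\alpha}<\infty .
\]

\emph{Step 3: failure of tightness.} Let $n=\lceil1/\delta_j\rceil$. Let $D_j$ be the event that exactly one $X_i$ equals $\ell_je_1$, while all others satisfy $|X_i|\le t\ell_{j-1}$. Then
\[
\P(D_j)=n\delta_j\Big(1-2\sum_{l\ge j}\delta_l\Big)^{n-1}\to e^{-2}.
\]
Let $B_j$ be the unit ball around $t\ell_je_1$. On $D_j$, uniformly over $x\in B_j$,
\[
f(x-\ell_je_1)=e^{-(b+o(1))\ell_j^\alpha},\qquad np_n(x)\le f(x-\ell_je_1)+ne^{-(t^\alpha+o(1))\ell_j^\alpha}=e^{-(b+o(1))\ell_j^\alpha}.
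\]
Condition on everything except the sign attached to the observation at $\ell_je_1$. By convexity of $|\cdot|^\gamma$, for at least one of the two signs,
\[
T_n\ge n^{\gamma/2-1}z_j^\gamma\int_{B_j}f(x-\ell_je_1)^\gamma(np_n(x))^{1-\gamma}\dd x\ge\exp\big(((\gamma-1)a-b-\omega+o(1))\ell_j^\alpha\big).
\]
The right-hand side tends to infinity because $\omega<\max\Phi$. This bound holds with probability at least $e^{-2}/2+o(1)$, so $\{T_n\}$ is not tight.
\end{proof}

\end{document}
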